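# Compact non-Einstein gradient Ricci–Bourguignon solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Catino and Mazzieri, a compact shrinking gradient $\rho$-Einstein soliton of dimension $n$ can be non-Einstein only if $\rho<1/(2n-2)$. We show that, for $n=4$ and all $n\ge6$, this is the only restriction on the parameter $\rho\ne0$. Every such value is realized by infinitely many mutually nonhomothetic metrics on a product of spheres, which for $n=4$ is $S^2\times S^2$. The same is true for $n=5$ unless $3\rho$ is a negative integer. The examples arise from noncompact solitons with a free circle action, by dividing by a large cyclic group and closing the ends.

## §0. Introduction

This paper deals with compact self-similar solutions of the Ricci–Bourguignon flow $\partial_tg=-2(\mathrm{Ric}-\rho Rg)$, where $R$ is the scalar curvature [4]. The objects in question are quadruples $M,g,f,\rho$ such that

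> (0.1) $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge3$, and $f$ is a nonconstant $C^\infty$ function on $M$ with $\mathrm{Ric}+\nabla df=(\rho R+\lambda)g$ for constants $\rho\ne0$ and $\lambda>0$.

These are the nontrivial compact *shrinking gradient $\rho$-Einstein solitons* of Catino and Mazzieri, who proved [9, Theorem 3.1] that (0.1) implies
$$\rho<1/(2n-2).\tag{0.2}$$
This is also the range in which short-time existence for the flow was established in [8]. Their theorem leaves open whether (0.1) has any solutions and, if so, for which $\rho$.

We prove that, for $n=4$ and $n\ge6$, solutions of (0.1) exist for *every* $\rho\ne0$ with (0.2); see Theorem 14.1 and Corollary 14.2. For each such $\rho$ there are infinitely many of them on one simply connected manifold. When $n=5$ our argument misses the values $\rho=-1/3,-2/3,-1,\dots$. We do not treat $n=3$, or the expanding solitons which [9] allows when $1/(2n-2)<\rho<1/n$.

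The equation in (0.1) is more rigid than that of Ricci solitons ($\rho=0$), since it forces $|\nabla f|$ and $R$ to be, locally, functions of $f$; see [9]. Noncompact examples include the products of Euclidean spaces and Einstein manifolds, characterized in [10], and the warped products of [9] and [1]; cf. also [16]. We know of no solution of (0.1) in the literature.

For $\rho=0$, compact non-Einstein solitons go back to Koiso [15] and Cao [7], and a non-Kähler one in dimension eight was recently found by Buttsworth and Wood [5]. The metrics of Koiso and Cao, like the Einstein metrics of Page [18] and Bérard Bergery [2], live on $S^2$ bundles associated with line bundles of small degree over Kähler-Einstein manifolds. Ours are of a similar form, but the degree is arbitrarily large. Their geometry resembles that of the two-dimensional teardrop solitons [20]: a long piece of a noncompact soliton is closed off by a thin cap, analogous to Hamilton's cigar [14]. The case $\rho=0$ is excluded because shrinking cylinders then have quadratic Jacobi fields (cf. [11]). As we show in §8, these disappear for most $\rho\ne0$.

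## §1. A summary of contents

Sections 2 and 3 fix the notation and reduce (0.1) to ordinary differential equations. The singular initial value problem is solved in §4, and the caps are constructed in §5 and §6. In §7 we prove that a cap can be attached to some member of any family of solutions which satisfies a degree condition. Such families are produced near cylinders in §8 and §9. When $\rho<0$ they are also produced, in §§10–13, near warped products with two conical ends. The existence theorems follow in §14. An appendix (§15) shows that the examples on $S^2$ bundles are conformally Kähler.

## §2. Preliminaries

Throughout, $n\ge4$ and $\rho\ne0$ are fixed and satisfy (0.2). Thus the numbers
$$\alpha=1-2(n-1)\rho,\qquad\beta=(1+\alpha)/2=1-(n-1)\rho,\qquad\beta-\rho=1-n\rho$$
are positive. We write the soliton equation as
$$\mathrm{Ric}+\nabla df=\sigma g,\qquad\sigma=\rho R+\lambda.\tag{2.1}$$
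For any real $\lambda$ it has the following local consequences [10, Lemma 2.2]:
$$\begin{aligned}
&\text{a)}\quad\Delta f=n\sigma-R,\qquad\qquad\text{b)}\quad\alpha\,dR=2\,\mathrm{Ric}(\nabla f,\cdot\,),\\
&\text{c)}\quad\alpha\,\Delta R=g(\nabla R,\nabla f)+2(\sigma R-|\mathrm{Ric}|^2).
\end{aligned}\tag{2.2}$$

*Remark 2.1.* Under (0.1), $R$ is nonconstant by (2.2.a), so $g$ is not Einstein. Also, $n\lambda/(1-n\rho)$ is the mean value of $R$. Hence $\lambda\,\mathrm{diam}^2(M,g)$ depends only on the homothety class of $g$.

## §3. The differential equations

We assume the following data to be given.

First, $m\ge3$ is odd, and $(N,h)$ is a compact connected Kähler manifold of real dimension $m-1$ with Ricci tensor $(m+1)h$ and Kähler form $\omega$. Next, $\Sigma$ is the unit circle bundle of a Hermitian line bundle $\mathcal L$ over $N$. It carries a real $1$-form $\eta$, a constant multiple of a connection form, with $d\eta=2\omega$. The $\eta$-length of the fibres is denoted $\ell$. The basic example is the Hopf fibration of $\Sigma=S^m$.

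Finally, $(E,\gamma)$ is a compact connected Riemannian manifold of dimension $d_3=n-m-1\ge0$ with Ricci tensor $(d_3-1)\gamma$. We set $d_1=1$ and $d_2=m-1$. *If $d_3=0$, all objects with the subscript $3$ are omitted.*

For positive functions $a_i$ and a function $f$ of a variable $t$, consider the metric
$$g=dt^2+a_1^2\,\eta\otimes\eta+a_2^2\,h+a_3^2\,\gamma\tag{3.1}$$
on the product of an interval with $\Sigma\times E$. It descends to the quotient by any finite subgroup $\mathbf Z_q$ of the circle. Put
$$\kappa=(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(\lambda,\ a_1^2a_2^{-4},\ a_2^{-2},\ a_3^{-2}).$$
The Ricci eigenvalues of the hypersurfaces $t=\mathrm{const}$ are [3, Chapter 9]
$$r_1=(m-1)\kappa_1,\qquad r_2=(m+1)\kappa_2-2\kappa_1,\qquad r_3=(d_3-1)\kappa_3.$$

Let $\mathbf V$ be $\mathbf R^3$ (or $\mathbf R^2$, if $d_3=0$) with the inner product $\langle x,y\rangle=\sum d_ix_iy_i$, and let $\mathbf 1=(1,\dots,1)$. Thus $|\mathbf 1|^2=n-1$. We treat $r=(r_i)$ and $L=(\dot a_i/a_i)$ as $\mathbf V$-valued functions, and set
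$$v=\dot f,\qquad H=\langle L,\mathbf 1\rangle,\qquad Q=-\dot H-|L|^2.$$
The Ricci tensor of (3.1) is diagonal, with eigenvalues $Q$ and $r_i-\dot L_i-HL_i$. The corresponding eigenvalues of $\nabla df$ are $\dot v$ and $vL_i$. (See [12], where $\rho=0$.) Therefore (2.1) amounts to
$$\begin{aligned}
\dot L&=(v-H)L+r-\sigma\mathbf 1,\qquad\dot v=\dot H+|L|^2+\sigma,\\
\alpha\sigma&=\kappa_0+\rho\,\big(H^2-|L|^2-2vH-\langle r,\mathbf 1\rangle\big).
\end{aligned}\tag{3.2}$$
In fact, the first line states that $\mathrm{Ric}+\nabla df=\sigma g$. It gives
$$\dot v=\sigma-Q,\qquad R=Q+(n-1)\sigma-vH,\tag{3.3}$$
and then the second line is equivalent to $\sigma=\rho R+\kappa_0$. In addition,
$$\dot\kappa_0=0,\qquad\dot\kappa_1=(2L_1-4L_2)\kappa_1,\qquad\dot\kappa_2=-2L_2\kappa_2,\qquad\dot\kappa_3=-2L_3\kappa_3.\tag{3.4}$$

*Remark 3.1.* Equations (3.2) and (3.4) form a polynomial autonomous system for $(L,v,\kappa)$, which makes sense for all real $\kappa$, with $R$ defined by (3.3). For any $c\ne0$ and $c'$ it is invariant under
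$$(L,v,\kappa)(t)\mapsto(cL,cv,c^2\kappa)(ct+c').$$
Given a solution and positive functions $a_i$ with $\dot a_i=L_ia_i$, we have
$$\kappa=(c_0,\ c_1a_1^2a_2^{-4},\ c_2a_2^{-2},\ c_3a_3^{-2})$$
for some constants $c_i$. We call the solution, together with the $a_i$, *geometric* if $c_0=\lambda>0$ and $c_1=c_2=c_3=1$. Whenever all $c_i$ are positive, this can be achieved by multiplying the $a_i$ by constants. If $L=0$ and $v=0$ at $t=0$, then the $a_i$ and $f$ are even functions of $t$.

We will repeatedly use the self-adjoint operator $A:\mathbf V\to\mathbf V$ and the number $\mu$ given by
$$Ax=x+2\rho\alpha^{-1}\langle x,\mathbf 1\rangle\mathbf 1,\qquad\mu=\min(1,1/\alpha).\tag{3.5}$$
The eigenvalues of $A$ are $1$ and $1/\alpha$, so that $\langle Ax,x\rangle\ge\mu|x|^2$.

## §4. Solutions with a singular orbit

For Einstein metrics and Ricci solitons, results like the next one are due to Eschenburg and Wang [13] and Buzano [6].

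**Lemma 4.1.** *Let $j=1$, or let $j=3$, $d_3\ge1$ and $c_3=1$. For any real values of the remaining $c_i$ and of $R(0)$, the system (3.2), (3.4) has a unique solution, defined for small $t>0$, of the form*
$$a_j=t\exp(t^2W_j),\qquad a_i=\exp(t^2W_i)\quad(i\ne j),$$
*with $W_i$, $W_j$, $v/t$ and $R$ analytic in $t^2$ at $0$. It depends analytically on the parameters.*

*Proof.* Write $d=d_j$, and define $Y_i$, $X$, $I$ by
$$L_i=\delta_{ij}/t+tY_i,\qquad H-v=d/t+tX,\qquad I=X-Y_j+(d-1)W_j.$$
Let $\equiv$ denote equality modulo $t^2$ times an analytic function of $W,Y,X,t^2$ and the $c_i$. In both cases $r_j\equiv(d-1)(t^{-2}-2W_j)$. For $i\ne j$ we have $r_i\equiv r_i^0$, where $r_i^0$ is linear in $c_1,c_2,c_3$. The terms with $t^{-2}$ in (3.2) cancel, leaving
$$\begin{aligned}
t\dot W_i&=Y_i-2W_i\quad(\text{all }i),&t\dot Y_i&\equiv r_i^0-\sigma-(d+1)Y_i\quad(i\ne j),\\
t\dot X&\equiv-\sigma-X-2dY_j,&t\dot Y_j&\equiv-\sigma-X-(d+1)Y_j-2(d-1)W_j,
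\end{aligned}$$
where $\alpha\sigma\equiv c_0+\rho\,(2dI-\sum_{i\ne j}d_ir_i^0)$.

At $t=0$ the right-hand sides form an affine vector field. It has exactly one zero with a prescribed value $\sigma=c_0+\rho R(0)$. Namely, $\sigma$ determines $I$ and the $Y_i$ with $i\ne j$. The other conditions read $Y=2W$ and $X=-\sigma-2dY_j$, so that $I=-\sigma-3(d+1)Y_j/2$, which determines $Y_j$.

Let $\mathcal A$ be the linear part of this vector field. It is block triangular. The blocks $(W_i,Y_i)$, $i\ne j$, have the eigenvalues $-2$ and $-d-1$. The block $(W_j,Y_j,X)$ has its image in the plane $I=0$, on which its eigenvalues are $-3$ and $-d-1$. Thus all eigenvalues of $\mathcal A$ are nonpositive.

With $s=t^2$, the deviation $Z$ of $(W,Y,X)$ from the chosen zero must satisfy $2s\,dZ/ds=\mathcal AZ+sG(Z,s)$ and $Z(0)=0$. Here $G$ is analytic, also in the parameters. This is equivalent to
$$Z(s)=\frac s2\int_0^1\vartheta^{-\mathcal A/2}\,G(Z(\vartheta s),\vartheta s)\,d\vartheta .$$
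The right-hand side is a contraction on a ball in the space of bounded functions which are holomorphic in $s$, for small $|s|$, and in the parameters. Its fixed point is the required solution. ∎

*Remark 4.2.* We use two standard smoothness criteria. First, if $j=3$ and $E$ is the unit sphere $S^{k-1}$, then (3.1) and $f$ extend smoothly to a neighborhood of $\Sigma\times\{0\}$ in $\Sigma\times\mathbf R^k$.

Secondly, we say that a geometric solution *closes at* $t_+$ if, as a function of $t_+-t$ and up to constant factors in the $a_i$, it has the form in Lemma 4.1 with $j=1$. Suppose that, moreover,
$$|\dot a_1(t_+)|=2\pi q/\ell\tag{4.1}$$
for an integer $q\ge1$. Then $g$ and $f$, with $\Sigma$ replaced by $\Sigma/\mathbf Z_q$, extend smoothly to the manifold obtained by collapsing each circle fibre at $t=t_+$ to a point.

## §5. A steady solution

**Lemma 5.1.** *The solution in Lemma 4.1 with $j=1$, all $c_i=0$ and $R(0)=1$ exists for all $t>0$. It has $v<0$, and $L/v\to0$ as $t\to\infty$.*

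*Proof.* Set $u=-v$. As $\kappa=0$, the solution describes a metric satisfying (2.1) with $\lambda=0$, whose hypersurfaces $t=\mathrm{const}$ are flat. So $\sigma=\rho R$, and (3.2), (3.3), (2.2.b) give
$$\alpha R=H^2-|L|^2+2uH,\qquad\beta R=Q+uH,\qquad\alpha\dot R=-2uQ,$$
$$\dot u=Q-\rho R=(1-n\rho)R-uH.$$
Differentiating $Q=\beta R-uH$, we obtain
$$\dot Q=(\rho H/\beta-H-u/\alpha)\,Q+u\,(|L|^2+\rho H^2/\beta).\tag{5.1}$$
The last bracket is nonnegative, since $|L|^2\ge H^2/(n-1)$ and $\beta+(n-1)\rho=1$.

At $t=0$ we have $2\dot u=1-n\rho>0$ and $2Q=1-(n-2)\rho>0$. Hence $u,Q,H$ are positive for small $t>0$. They remain so. Indeed, while they are positive we have $R>0$ and $\dot u\ge-uH$. Together with (5.1), this shows that $u$ and $Q$ are still positive at any first zero of $uQH$. If $H$ vanished there, we would have both $\beta R=Q>0$ and $\alpha R=-|L|^2$.

Consequently $\dot H\le-H^2/(n-1)$, so that $0<H\le(n-1)/t$. Also $R$ decreases, $u$ grows at most linearly, and
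$$|L|^2\le H^2+2uH.\tag{5.2}$$
The solution therefore exists for all $t>0$.

Let $\vartheta=\max(0,(n-1)\rho/\beta)$, so that $\vartheta<1$. Then
$$\dot u=(1-\rho/\beta)Q-\rho uH/\beta\ge-\vartheta uH/(n-1),$$
and so $uH^{-\vartheta}$ is nondecreasing. Thus $H/u\to0$, and (5.2) gives $L/u\to0$. ∎

## §6. Caps

**Lemma 6.1.** *For every $\delta>0$ there are $\varepsilon>0$ and continuous functions $\Gamma,\Theta$ on the ball $|y|\le\varepsilon$ in the $\kappa$-space, with values in $\mathbf V$ and $(0,\infty)$, such that $|\Gamma|<\delta/2$ and the following holds. If a geometric solution satisfies, at some time $t$,*
$$v>0,\qquad|\kappa|\le\varepsilon v^2,\qquad L/v=\Gamma(\kappa/v^2),$$
*then it closes at some $t_+>t$, and $|\dot a_1(t_+)|$ is the value at $t$ of $a_1v\,\Theta(\kappa/v^2)$.*

*Proof.* Choose $t'$ at which the solution of Lemma 5.1 has $|L/v|<\delta/2$. For $c=(c_i)$ near $0$, the solution of Lemma 4.1 with $j=1$ and $R(0)=1$ exists up to $t'$. There it still has $v<0$ and $|L/v|<\delta/2$.

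Let $y(c)$ be the value of $\kappa/v^2$ at $t'$. Its $i$th component is $c_i$ times a positive analytic function of $c$. So $c\mapsto y(c)$ is a local diffeomorphism at $0$, and we may define
$$\Gamma(y(c))=L(t')/v(t'),\qquad\Theta(y(c))=1/|a_1(t')v(t')|.$$

Now consider a geometric solution as in the statement, and choose $c$ with $y(c)=\kappa/v^2$. By a transformation of Remark 3.1 with a negative factor, the solution belonging to $c$ can be made to have the same $(L,v,\kappa)$ at time $t$. The two then coincide, and their functions $a_i$ differ by constant factors. The ratio of $|\dot a_1|$ at the singular end to $|a_1v|$ at the matching time is unaffected by these operations. It equals $\Theta(y(c))$, since $\dot a_1(0)=1$ in Lemma 4.1. ∎

## §7. Escaping families

The following use of exit times is in the spirit of Ważewski's method [19].

**Definition 7.1.** Let $\delta,\varepsilon$ be as in Lemma 6.1. Consider geometric solutions with a common $\lambda$, whose values at a time $t_0$ depend continuously on a point $b$ of a compact convex body $B$ of dimension $\dim\mathbf V$. Let $p$ be a smooth $\mathbf V$-valued function of $t,a_i,L,v$, with $|p|<\delta$ at $t_0$ for all $b$. Denote by $t_*(b)\in(t_0,\infty]$ the first time at which $|p|=\delta$. We call the family *escaping* if

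1. each solution exists for all finite $t\in[t_0,t_*]$, and there
$$v>0,\qquad|\kappa|\le\varepsilon v^2,\qquad|p-L/v|\le\delta/2,\qquad a_1v\ge\varphi(t),$$
where $\varphi$ does not depend on $b$ and $\varphi(t)\to\infty$ as $t\to\infty$;
2. $d|p|/dt>0$ at $t_*$, whenever $t_*<\infty$;
3. $t_*<\infty$ on $\partial B$, and the map $\partial B\to\mathbf V\smallsetminus\{0\}$ sending $b$ to the value of $p$ at $t_*(b)$ has nonzero degree.

**Proposition 7.2.** *For every sufficiently large integer $q$, an escaping family contains a solution which closes at some $t_+$ and satisfies (4.1). These solutions may be chosen so that $t_+\to\infty$ as $q\to\infty$.*

*Proof.* By (2), the function $t_*:B\to(t_0,\infty]$ is continuous. Fix any $t_1>\max_{\partial B}t_*$. If $q$ is large, then $a_1v\,\Theta<2\pi q/\ell$ for all $b$ and all times in $[t_0,\min(t_1,t_*)]$. For such $q$, choose $t_2>t_1$ with $\varphi(t_2)\min\Theta>2\pi q/\ell$.

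Define continuous maps $\Phi,\Psi:B\times[t_1,t_2]\to\mathbf V\times\mathbf R$ by
$$\Phi=\big(L/v-\Gamma(\kappa/v^2),\ \ a_1v\,\Theta(\kappa/v^2)-2\pi q/\ell\big),\qquad\Psi=\big(p,\ \ 2t-t_1-t_2\big),$$
where the solution with parameter $b$ is evaluated at time $\min(t,t_*(b))$.

The linear homotopy between $\Phi$ and $\Psi$ has no zeros with $t\ge t_*(b)$. In fact, at such points $|p|=\delta$, while the first components differ by less than $\delta$. At all other boundary points $t$ equals $t_1$ or $t_2$, and the second components are both negative or both positive. Hence $\Phi$ and $\Psi$ have the same degree.

In the first component of $\Psi$ we may deform $t$ to $t_1$ without creating zeros on the boundary. The result is a product map, whose degree is the one in (3). Therefore $\Phi$ has a zero, necessarily with $t<t_*(b)$. Lemma 6.1 yields (4.1), with $t_+>t_1$. As $t_1$ was arbitrarily large, the last claim follows. ∎

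## §8. Jacobi fields on cylinders

Let $D$ denote the Euler operator $\sum x_i\,\partial/\partial x_i$ and $\Delta$ the Laplacian of $\mathbf R^k$.

**Lemma 8.1.** *Let $A_0,A_1$ be real square matrices, all eigenvalues of $A_1$ being positive. Any nonzero smooth solution $U$ of*
$$DU=A_1\Delta U+A_0U$$
*on $\mathbf R^k$ with at most polynomial growth is a polynomial, whose degree is an eigenvalue of $A_0$.*

*Proof.* The Fourier transform of $U$ satisfies $(-D-k+|\xi|^2A_1-A_0)\hat U=0$. Given a test function $\zeta$ compactly supported in $\mathbf R^k\smallsetminus\{0\}$, solve the transposed equation
$$(D+|\xi|^2A_1^T-A_0^T)\chi=\zeta$$
along rays, with $\chi=0$ near the origin.

There is an inner product for which the quadratic form of $A_1^T$ is positive definite. So the fundamental matrix of the homogeneous radial equation decays, with all its derivatives, like $\exp(-c|\xi|^2)$ for some $c>0$. Thus $\chi$ is a Schwartz function, and $\langle\hat U,\zeta\rangle=0$.

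Being supported at $0$, $\hat U$ is the transform of a polynomial. Comparing the terms of top degree in the equation gives the last assertion. ∎

In this section and the next, $k=n-m\ge1$ and $\lambda=1-m\rho$, so that $\lambda>1/2$. We take $E=S^{k-1}$ if $k\ge2$. Then
$$a_1=a_2=\sqrt{m-1},\qquad a_3=v=t,\qquad\sigma=1,\qquad R=m\tag{8.1}$$
is a geometric solution, representing the *cylinder* $\Sigma\times\mathbf R^k$.

It belongs to a family of geometric solutions with $\dim\mathbf V$ parameters, each smooth near $\Sigma\times\{0\}$. For $k=1$ the parameters are $a_1(0),a_2(0)$, with $L(0)=0$ and $v(0)=0$. For $k\ge2$ they are $a_1(0),a_2(0),R(0)$, and we use Lemma 4.1 with $j=3$. By a *Jacobi field* we mean the derivative of this family at (8.1) in a nonzero direction of the parameter space.

**Lemma 8.2.** *If $m\rho$ is not an integer, then there is no Jacobi field for which the variations of $\log a_i$, $L$ and $v$ all grow at most polynomially as $t\to\infty$.*

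*Proof.* Suppose there is one. Let $\psi$, $\phi$, $s$ be the variations of $\log(a_1/a_2)$, of $m^{-1}\log(a_1a_2^{m-1})$, and of $R$. They are smooth radial functions on $\mathbf R^k$ of at most polynomial growth. They do not all vanish at $0$.

The variations of $r_1-r_2$ and of $(r_1+(m-1)r_2)/m$ are $\nu\psi$ and $-2\phi$, where
$$\nu=2(m+1)/(m-1).$$
Since $L_1=L_2=0$ on the cylinder, (3.2) gives
$$D\psi=\Delta\psi-\nu\psi,\qquad D\phi=\Delta\phi+2\phi+\rho s.$$

The Ricci eigenvalues along $\Sigma$ are $\sigma-vL_i$, equal to $1$ on the cylinder, where the others vanish. So the variation of $|\mathrm{Ric}|^2$ is $2m(\rho s-D\phi)$. Now (2.2.c) yields $\alpha\Delta s=Ds+2\lambda s+4mD\phi$, that is,
$$Ds=\alpha\Delta s-4m\Delta\phi-8m\phi-(2+2m\rho)s.$$

Thus Lemma 8.1 applies to $U=(\psi,\phi,s)$. The eigenvalues of $A_1$ are $1,1,\alpha$. The $(\phi,s)$ block of $A_0$ has trace $2\lambda-2$ and determinant $-4\lambda$, so the eigenvalues of $A_0$ are $-\nu$, $-2$ and $2\lambda$. As $U$ is even, its degree is an even nonnegative integer. Hence $\lambda=1-m\rho$ is an integer, contrary to our hypothesis. ∎

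## §9. Escaping families near cylinders

**Proposition 9.1.** *If $m\rho$ is not an integer, then the family in §8, restricted to a sufficiently small closed ball $B$ about the parameter of (8.1), is escaping.*

*Proof.* Let $w_i$ be the logarithm of the ratio of $a_i$ to its value in (8.1). Put $p=\dot w/t$ and $z=v/t-1$, and write $(\ )'=t^{-1}d/dt$.

Dividing (3.2) by $t^2$, we see that $(w,p,z)'$ is an analytic function of $w,p,z$ and $t^{-2}$, which vanishes when $(w,p,z)=0$. At $t^{-2}=0$ its linear part is
$$w'=p,\qquad p'=Ap,\qquad z'=(1-2\rho)\alpha^{-1}\langle p,\mathbf 1\rangle .$$
Since $A$ is invertible, we may subtract from $(w,z)$ a linear function of $p$ so as to get a variable $y$ with
$$|p'-Ap|+|y'|\le C\,(|p|+|y|)\,(|p|+|y|+t^{-2})\tag{9.1}$$
for small $|p|$, $|y|$ and $t^{-2}$. The linearized equation obeys (9.1) for all $p,y$, with the last factor replaced by $t^{-2}$.

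Take $\delta$ small and then $t_0$ large. For $t\ge t_0$ and $|y|\le|p|\le\delta$, with $p\ne0$, we get
$$|p|'\ge\tfrac34\mu|p|,\qquad|y'|\le\tfrac14\mu|p|.\tag{9.2}$$
So the inequality $|y|<|p|$, once it holds, persists until $|p|=\delta$, and this happens in finite time. In the same region $w,z=O(\delta)$, so that
$$|p-L/v|=O(\delta^2+t^{-2}),\qquad|\kappa|/v^2=O(t^{-2}),\qquad a_1v\ge t/2.$$
Thus the inequalities in (1) of Definition 7.1 hold there.

For Jacobi fields, (9.2) holds without a bound on $|p|$. Each of them eventually satisfies $|y|<|p|$. Otherwise $|p|\le|y|$ for all $t\ge t_0$, so $|dy/dt|\le2C|y|/t$, which gives polynomial growth and contradicts Lemma 8.2. By compactness of the sphere of directions, we may increase $t_0$ so that $|y|<|p|$ at $t_0$ for all Jacobi fields.

If $B$ is small, then $|y|<|p|<\delta$ at $t_0$ for all $b\in B$ other than the center, and $b\mapsto p(t_0)$ is a diffeomorphism onto a neighborhood of $0$. Conditions (1) and (2) now follow from (9.2). On $\partial B$, $p$ does not vanish between $t_0$ and $t_*$, so the degree in (3) is $\pm1$. ∎

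## §10. Warped products with conical ends

In §§10–13 we assume that $\rho<0$, that is, $\alpha>1$, and that $d_3\ne1$. We set $\lambda=(n-2)\beta$.

Choose constants $\bar a_1=\bar a_2$ and $\bar a_3$ for which all $r_i$ equal $n-2$. The condition $a_i=\bar a_iw$, with a single function $w$, is preserved by (3.2). In terms of
$$x=\dot w,\qquad K=-\ddot w/w,\qquad J=(1-x^2)/w^2,$$
we then have $\sigma=K+(n-2)J+vx/w$ and $R=(n-1)(2K+(n-2)J)$. The equations become
$$\alpha K+\lambda J+vx/w=\lambda,\qquad\frac d{dt}\Big(\frac vw\Big)=(n-2)\,\frac{J-K}w.\tag{10.1}$$
Differentiation gives
$$\dot J=2\,\frac xw\,(K-J),\qquad\dot K=(n-2)\,\frac xw\,(J-K)+\frac v\alpha\,K.\tag{10.2}$$

For $b\in(0,1)$, consider the solution with $w=b$ and $x=v=0$ at $t=0$. It starts in the region
$$K<0,\qquad x<1.\tag{10.3}$$
While (10.3) holds, $x$ and $v/w$ increase. The derivative of $v/w$ equals $(n-2)(J/w+\dot x/w^2)$, and so no blow-up occurs in finite time.

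By linearity of (10.2), $J$ and $K$ cannot vanish simultaneously. Hence a solution can first leave (10.3) in only two ways: at $x=1$, with $\dot x>0$; or at $K=0$, with $\dot K>0$. Let $\mathcal F$ and $\mathcal C$ be the corresponding sets of parameters $b$. They are open and disjoint.

**Lemma 10.1.** *There is a compact interval $\mathcal I\subset(0,1)$, possibly a point, such that (10.3) holds for all $t\ge0$ when $b\in\mathcal I$. Points of $\mathcal F$ accumulate at $\mathcal I$ from the left, and points of $\mathcal C$ from the right. For $b\in\mathcal I$ and $t\ge1$, the ratios $w/t$ and $v/t$ lie between two positive constants.*

*Proof.* First, $\mathcal C$ contains all $b$ close to $1$. For $b=1$ the solution is $w=1$, $v=(n-2)t$. There $\tilde w=\partial w/\partial b$ satisfies
$$\alpha\ddot{\tilde w}-(n-2)t\dot{\tilde w}+(n-2)(\alpha+1)\tilde w=0.$$
So $\zeta=\partial K/\partial b=-\ddot{\tilde w}$ satisfies
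$$\alpha\ddot\zeta-(n-2)t\dot\zeta+(n-2)(\alpha-1)\zeta=0,\qquad\zeta(0)>0,\quad\dot\zeta(0)=0.$$
If $\zeta$ stayed nonnegative then, as $\alpha>1$, the function $\dot\zeta\exp(-(n-2)t^2/(2\alpha))$ would be negative and nonincreasing for $t>0$. This would force $\zeta\to-\infty$. Hence $\zeta(t')<0$ for some $t'$. For $b<1$ close to $1$ we then have $K(t')>0$, while $x<1$ on $[0,t']$.

Secondly, $\mathcal F$ contains all small $b$. After a rescaling which makes $w(0)=1$, the right-hand side of the first equation in (10.1) becomes $b^2\lambda$. In the limit $b=0$ we have $\alpha K=-\lambda J-vx/w$, so $K$ cannot vanish while $x\le1$. Also, $\alpha\dot x\ge vx$, which is positive and increasing. So the limit solution reaches $x=1$ transversally with $K<0$, and so do nearby ones.

We may now take $\mathcal I=[b_-,b_+]$, where $b_+=\inf\mathcal C$ and $b_-=\sup\,(\mathcal F\cap(0,b_+))$. The lower bounds on $w/t$ and $v/t$ follow from monotonicity of $x$ and $v/w$. The upper bounds follow from $x<1$ and integrability of $J/w+\dot x/w^2$. ∎

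## §11. Transverse variations

The deviation of a geometric solution from the form $a_i=\bar a_iw$ is measured by $\chi=(\chi_1,\chi_2)$, where
$$\chi_1=\log\frac{a_1}{a_2},\qquad\chi_2=\frac1m\log\frac{a_1a_2^{m-1}}{\bar a_2^m}-\log\frac{a_3}{\bar a_3},$$
with $\chi_2$ omitted if $d_3=0$. Here $\dot\chi$ is the image of $L$ under a linear map whose kernel is spanned by $\mathbf 1$. Put $\hat\kappa=\kappa_1+\kappa_2+\kappa_3$. By (3.2),
$$\ddot\chi=(v-H)\dot\chi+G,\qquad|G|\le C\hat\kappa|\chi|.\tag{11.1}$$
In fact, $G$ is $\kappa_2$ times a smooth function of $\chi$ vanishing at $0$, which gives the estimate for $|\chi|\le1$. For $|\chi|\ge1$ it holds since $G$ is linear in $\kappa_1,\kappa_2,\kappa_3$.

*Remark 11.1.* Suppose that $v-H\ge2+C\hat\kappa$ on some interval. If $|\chi|<|\dot\chi|$ at one of its points, then this inequality persists, and $d|\dot\chi|/dt\ge2|\dot\chi|$. The same is true for the linearization of (11.1) at $\chi=0$.

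**Lemma 11.2.** *For all sufficiently large $t_0$ and all $b\in\mathcal I$, every nonzero solution of the linearization of (11.1) with $\dot\chi(0)=0$ satisfies $|\chi|<|\dot\chi|$ at $t_0$.*

*Proof.* With $\nu$ as in §8, the linearized equations decouple:
$$\ddot\chi_1=(v-H)\dot\chi_1+\nu(n-2)w^{-2}\chi_1,\qquad\ddot\chi_2=(v-H)\dot\chi_2-2(n-2)w^{-2}\chi_2.$$
By Lemma 10.1, Remark 11.1 applies for large $t$, uniformly in $b\in\mathcal I$. Since $\mathcal I$ is compact, it suffices to show, for fixed $b$ and $i$, that the solution with $\chi_i(0)=1$ and $\dot\chi_i(0)=0$ has $|\chi_i|<|\dot\chi_i|$ at arbitrarily large times. If not, $\chi_i$ and $\dot\chi_i$ are $O(e^t)$. We rule this out using the fact that $f$ grows quadratically.

For $i=1$, the function $w^{n-1}e^{-f}\dot\chi_1$ increases from $0$. So $\dot\chi_1\ge c\,e^fw^{1-n}$ for $t\ge1$, with $c>0$, which is a contradiction.

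For $i=2$ we use an elementary comparison with the Hermite operator (cf. [17] for general results of this kind). Let primes denote derivatives with respect to $s=\sqrt{n-2}\int_0^tdt/w$, and put $U=f-(n-2)\log w$. Then
$$\chi_2''-U'\chi_2'+2\chi_2=0,\qquad\sqrt{n-2}\;U'=wv-(n-2)x.$$
From (10.1) we get
$$U''=1+x^2+2xU'/\sqrt{n-2}.$$
As $U'(0)=0$, it follows that $U''>1$ and $U'>s$ for $s>0$.

The function $\psi=-\chi_2'$ has $\psi(0)=0$, $\psi'(0)=2$ and $\psi''-U'\psi'+(2-U'')\psi=0$. Hence
$$\big[e^{-U}(s\psi'-\psi)\big]'=e^{-U}\,(sU''+U'-2s)\,\psi,$$
which is positive as long as $\psi>0$. Thus $\psi/s$ increases, $\psi$ stays positive, and $s\psi'\ge c\,e^U$ for $t\ge1$, with $c>0$. On the other hand, $s\psi'=s(U'\psi+2\chi_2)$ is at most a power of $t$ times $e^t$. This is again a contradiction. ∎

## §12. Solutions with large $v$ and nearly flat orbits

For a geometric solution with $v>0$, we now set
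$$Z=vL-\lambda\mathbf 1,\qquad p=Z/v^2,\tag{12.1}$$
and let $t_*$ be the first time after $t_0$ at which $|p|=\delta$.

**Lemma 12.1.** *There is $\theta\in(0,\lambda/4)$ with the following property. For every sufficiently small $\delta>0$ there exists $V$ such that any geometric solution with $v\ge V$, $\hat\kappa\le\delta$ and $|p|<\delta$ at $t_0$ exists for all finite $t\in[t_0,t_*]$, and there*

(a) *$\hat\kappa\le2\delta$, $\ 2v\ge v(t_0)$ and $\ 8a_1v\ge\lambda\,a_1(t_0)\,(t-t_0-1)$;*

(b) *if $|Z|\ge\theta$ at some time, then $|Z|$ and $|p|$ have positive derivatives from then on, and $t_*<\infty$.*

*Proof.* Suppose for the moment that
$$|p|\le\delta\le1,\qquad v^{-2}\le\delta,\qquad\hat\kappa\le2\delta.\tag{12.2}$$
Below, the implied constants depend only on $n,m,\rho$. We have $L/v=O(\delta)$. Hence $|L|^2$ and $r$ are $O(e)$, where $e=\delta(1+|Z|)$. Equations (3.2) give
$$\sigma=\lambda-2\rho\alpha^{-1}\langle Z,\mathbf 1\rangle+O(e),\qquad\dot L=AZ+O(e),\qquad\dot v=\lambda+O(|Z|+\delta),$$
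and therefore
$$\dot Z/v=AZ+O(e),\qquad\dot v/v^2=O(\delta).\tag{12.3}$$

Fix $\theta<\lambda/4$ so small that $|Z|\le\theta$ and $\delta\le\theta$ imply $\dot v\ge\lambda/2$. While $|Z|\le\theta$, we have $3\lambda/4<vL_i<5\lambda/4$. So $a_1$ increases and, by (3.4), $\hat\kappa$ decreases.

If $\delta/\theta$ is small and $|Z|\ge\theta$, then (12.3) yields
$$d|Z|/dt\ge\tfrac34\mu v|Z|,\qquad d|p|/dt\ge\tfrac12\mu v|p|.\tag{12.4}$$
Thus the solution has a first phase with $|Z|\le\theta$ and a second with $|Z|\ge\theta$, either of which may be empty.

In the second phase the logarithmic derivatives of $v$, $a_i$ and $\hat\kappa$ are $O(v|p|/\theta)$. By (12.4) their integrals are $O(\delta/\theta)$, so each of these quantities changes by a factor of less than $3/2$. Let $v_1\ge V$ be the value of $v$ at the start of this phase. Its duration is at most
$$\frac8{3\mu v_1}\log\frac{4v_1^2}\theta,$$
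which is less than $1$ if $V$ is large.

For large $V$, the last two inequalities in (12.2) therefore remain strict up to $t_*$, and nothing blows up in finite time. Now (b) follows from (12.4), and (a) by combining the two phases. ∎

## §13. Escaping families for negative $\rho$

Consider the geometric solutions with $L(0)=0$ and $v(0)=0$. We parametrize them by $b=a_2(0)/\bar a_2$ and $\chi(0)$. Those with $\chi(0)=0$ are the solutions of §10.

**Proposition 13.1.** *For suitable $b'\in\mathcal F$, $b''\in\mathcal C$ and a small closed ball $\mathcal D$ about $0$, the solutions with $(b,\chi(0))\in B=[b',b'']\times\mathcal D$ form an escaping family, with $p$ as in (12.1).*

*Proof.* Fix a small $\delta$, with $\varepsilon$ and $V$ as in Lemmas 6.1 and 12.1. Increase $V$ so that the conditions $v\ge V/2$, $|p|\le\delta$ and $\hat\kappa\le2\delta$ imply
$$|\kappa|\le\varepsilon v^2,\qquad2\sqrt n\,(v+\lambda)<\delta v^2,\qquad v>n\alpha,\qquad v-H\ge2+C\hat\kappa.\tag{13.1}$$
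The last inequality can be arranged because $H/v=O(\delta)$.

By Lemma 10.1 we can choose $t_0$ so that Lemma 11.2 applies and, for all $b\in\mathcal I$,
$$v>V,\qquad\hat\kappa<\delta,\qquad|p|<\delta,\qquad w>1\qquad\text{at }t_0.$$
These properties, as well as (10.3) on $[0,t_0]$ and the conclusion of Lemma 11.2, persist on an interval $[b',b'']\supset\mathcal I$ with $b'\in\mathcal F$ and $b''\in\mathcal C$.

For small $\mathcal D$, Lemma 12.1 applies to the whole family. Together with (13.1) it gives conditions (1) and (2) of Definition 7.1. We verify (3) on each part of $\partial B$.

*The parameter $(b',0)$.* After $x$ passes $1$ we have $J<0$, and (10.2) shows that $K$ stays negative. So $x>0$ throughout, and $Z$ cannot be a multiple of $\mathbf 1$ with coefficient below $-\lambda$. If $t_*$ were infinite, we would have $|Z|<\theta$ for all $t\ge t_0$. Then $v\to\infty$, while $x/w$, $J$ and, by (10.1), $K$ would be bounded. But (10.2) would give $\dot K\le K<0$ for large $t$, which is impossible. Hence $t_*<\infty$ and, by (13.1), $\langle p,\mathbf 1\rangle>0$ at $t_*$.

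*The parameter $(b'',0)$.* As long as $0\le x\le1$ and $t\ge t_0$, we have $w>1$, and so $|p|<\delta$ by (13.1). After $K$ becomes positive, (10.2) and (13.1) show that it increases while $x>0$. Since $\dot x=-wK$, the function $x$ reaches $0$ before $t_*$. There $Z=-\lambda\mathbf 1$. By Lemma 12.1(b), $t_*<\infty$ and $\langle p,\mathbf 1\rangle<0$ at $t_*$.

By continuity these conclusions hold on $\{b'\}\times\mathcal D$ and $\{b''\}\times\mathcal D$, if $\mathcal D$ is small.

*The parameters with $\chi(0)\ne0$.* For small $\mathcal D$, Lemma 11.2 gives $|\chi|<|\dot\chi|$ at $t_0$. By Remark 11.1, $|\dot\chi|$ then grows at least exponentially. As $v\dot\chi$ is a linear function of $Z$, the bound $|Z|<\theta$ cannot persist. So $t_*<\infty$, and $\dot\chi\ne0$ on $[t_0,t_*]$.

Finally, the pair $(\langle p,\mathbf 1\rangle,\dot\chi/v)$ is the image of $p$ under a linear isomorphism. On $\partial B$, deform its second component by moving the time of evaluation from $t_*$ to $t_0$. Then deform that component to its linearization in $\chi(0)$ at one fixed $b$, which is invertible. Deform the first component linearly to $b'+b''-2b$.

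Throughout, the first component is nonzero on $\{b',b''\}\times\mathcal D$, and the second on $[b',b'']\times\partial\mathcal D$. The degree is therefore $\pm1$. ∎

## §14. Existence theorems

Let $S(\mathbf R^k\oplus\mathcal L^q)$ denote the unit sphere bundle of the sum of a trivial real bundle of rank $k$ and the $q$th tensor power of $\mathcal L$.

**Theorem 14.1.** *Let $n\ge4$, let $\rho\ne0$ satisfy (0.2), and let $m<n$, $N$, $\mathcal L$ be as in §3. For all sufficiently large $q$, each of the following manifolds carries $g,f$ with (0.1):*

(a) *$S(\mathbf R^{n-m}\oplus\mathcal L^q)$, provided that $m\rho$ is not an integer;*

(b) *$S(\mathbf R\oplus\mathcal L^q)\times E$, provided that $\rho<0$ and $E$, of dimension $n-m-1$, is a point or a compact connected Einstein manifold of positive scalar curvature.*

*In both cases $\lambda\,\mathrm{diam}^2(M,g)\to\infty$ as $q\to\infty$.*

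*Proof.* Apply Proposition 7.2 to the family of Proposition 9.1 or, after rescaling the metric of $E$, to that of Proposition 13.1. We obtain a geometric solution on $(0,t_+)$ which closes at $t_+$ and satisfies (4.1). Replace $\Sigma$ by $\Sigma/\mathbf Z_q$, the circle bundle of $\mathcal L^q$.

In case (a) with $k=n-m\ge2$, Remark 4.2 shows that $g$ and $f$ extend smoothly across both $t=0$ and $t=t_+$. The resulting manifold is the fibrewise join of $S^{k-1}$ and $\Sigma/\mathbf Z_q$, that is, $S(\mathbf R^k\oplus\mathcal L^q)$. In the remaining cases the $a_i$ and $f$ are even, and we apply Remark 4.2 at both ends of $(-t_+,t_+)$.

Equation (2.1) holds everywhere by continuity, and $f$ is nonconstant as $v(t_0)>0$. Finally, $\lambda$ does not depend on $q$, while the diameter is at least $t_+$. ∎

**Corollary 14.2.** *Let $\rho\ne0$, and let $n=4$ or $n\ge6$. A compact non-Einstein shrinking gradient $\rho$-Einstein soliton of dimension $n$ exists if and only if $\rho<1/(2n-2)$. The same holds for $n=5$ if $3\rho$ is not a negative integer.*

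*More precisely, for $n\ge4$ and $\rho\ne0$ with (0.2), there are infinitely many mutually nonhomothetic such solitons*

(i) *on $S^2\times S^2$, if $n=4$;*

(ii) *on $S^2\times S^{n-2}$, if $3\rho$ is not an integer, and in particular if $\rho>0$;*

(iii) *on $S^2\times S^2\times S^{n-4}$, if $n\ge6$ and $\rho<0$.*

In fact, necessity of (0.2) is [9, Theorem 3.1]. For the rest, use Theorem 14.1 with $m=3$, the Hopf bundle over $N=S^2$, and $q$ even. The real bundle $\mathbf R^k\oplus\mathcal L^q$, $k\ge1$, is then trivial, since its rank is at least $3$ and its second Stiefel–Whitney class vanishes. Remark 2.1 shows that the metrics are not Einstein and represent infinitely many homothety classes. ∎

## §15. Appendix: The conformally Kähler case

If $n=m+1$, the manifolds in Theorem 14.1 are $S^2$ bundles over $N$. Cases (a) and (b) together then cover every $\rho\ne0$ with (0.2). These solitons are globally conformal to Kähler metrics, as are the Einstein metrics of [18] and [2].

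In fact, consider the almost complex structure which acts on the horizontal distribution as the lift of that of $N$, and on the fibres as the rotation by a right angle. It is integrable, because the curvature of $\mathcal L$ has type $(1,1)$; cf. [3, Chapter 9, Section K]. The fundamental form $\Omega=a_1\,dt\wedge\eta+a_2^2\,\omega$ of $g$ satisfies
$$d\Omega=dF\wedge\Omega,\qquad\text{where}\quad\dot F=2(L_2-a_1a_2^{-2}).$$
Since $\dot F$ is odd about each of $\pm t_+$, the function $F$ is smooth on $M$. Thus $e^{-F}g$ is a Kähler metric. In particular, for each $\rho<1/6$ other than $0$, all but finitely many Hirzebruch surfaces carry conformally Kähler solutions of (0.1).
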